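\documentclass{amsart}
\usepackage{amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Sym{\operatorname{Sym}}
\def\ord{\operatorname{ord}}
\def\segre{\,\#\,}
\def\FF{\mathbb{F}}
\def\GG{\mathbb{G}}
\def\KK{\mathbb{K}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\calD{\mathcal{D}}
\def\calE{\mathcal{E}}
\def\calG{\mathcal{G}}
\def\calO{\mathcal{O}}
\def\calP{\mathcal{P}}
\def\calW{\mathcal{W}}
\def\calX{\mathcal{X}}
\def\calY{\mathcal{Y}}
\def\frakm{\mathfrak{m}}

\begin{document}
\title{On finite Frobenius representation type, $D$-simplicity, and $F$-regularity}
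\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singh and Watanabe asked whether a normal graded domain of characteristic zero must be Cohen-Macaulay, or even of $F$-regular type, if a dense set of its reductions have finite Frobenius representation type. We answer both questions affirmatively in dimension at most three. We also answer them in every dimension, without using a grading, when the anticanonical algebra is finitely generated. In each fixed prime characteristic, by contrast, we construct three-dimensional quasi-Gorenstein normal rings of finite Frobenius representation type that are not Cohen-Macaulay.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the singularities of rings of finite Frobenius representation type (FFRT), a notion introduced in~\cite{SVdB}. Singh and Watanabe~\cite[Example~5.3]{SW} showed that a normal graded ring with FFRT can fail to be Cohen-Macaulay. Over a perfect field $k$ of characteristic $p\ge7$, their example is the Segre product
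\[
k[x,y,z]/(x^2+y^3-z^p)\ \segre\ k[u,v].
\]
The equation depends on $p$, and they asked whether such a dependence is unavoidable. Let $R$ be a normal graded domain of characteristic zero that has \emph{dense FFRT type}, meaning that a dense set of its reductions have FFRT. Must $R$ be Cohen-Macaulay \cite[Question~5.5]{SW}? Must it be of $F$-regular type \cite[Question~5.6]{SW}?

We prove that a normal domain $R$ of dense FFRT type is of klt type, and therefore of strongly $F$-regular type and Cohen-Macaulay, in each of the following cases:
\begin{enumerate}[\ \rm(i)]
\item the anticanonical algebra $\bigoplus_{n\ge0}\omega_R^{(-n)}$ is finitely generated, as holds when $R$ is $\QQ$-Gorenstein;
\item $R$ has dimension two;
\item $R$ is graded and has dimension three.
\end{enumerate}
These are Theorems~\ref{theorem:main} and~\ref{theorem:three}. The first two cases need no grading, and none of them needs an isolated singularity. Case~(iii) settles both questions in the dimension of the example above. Case~(i) includes Segre products of $\QQ$-Gorenstein rings, see Remark~\ref{remark:segre}. We do not settle the questions for rings of dimension at least four whose anticanonical algebra is not finitely generated.

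We also sharpen the construction of~\cite{SW}. Example~\ref{example:segre} gives normal FFRT rings of dimension three, in every prime characteristic, that are quasi-Gorenstein and not Cohen-Macaulay. Thus (i) and (iii) fail in a fixed characteristic, even when their hypotheses are combined.

The closest earlier results concern special graded rings. Hara and Ohkawa~\cite[Theorem~7.2]{HO} treated dimension two, and we follow them in using orbifolds. Mallory~\cite{Mallory:ffrt} ruled out FFRT for cones over certain non-uniruled Calabi-Yau varieties, non-unirational K3 surfaces, and complete intersections of general type. His method is our starting point: FFRT forces differential operators of negative degree to exist, by Takagi and Takahashi~\cite{TT}, while positivity of the cotangent bundle forbids them. We replace the grading by a valuation that comes from the minimal model program, and show that the required positivity survives in almost all characteristics.

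The same argument shows that a normal $\QQ$-Gorenstein $D$-simple domain of characteristic zero is klt. Mallory~\cite{Mallory:big} proved this for standard graded isolated singularities; see also~\cite[Corollary~4.49]{BJN}. He asked about the log canonical case in \cite[Remark~8.5]{Mallory:big}. A related result for generic fibers of families is due to Kim~\cite{Kim}.

\section{Preliminaries}

Throughout, $\FF$ is an algebraically closed field of characteristic zero, and $q=p^e$. A graded ring is $\NN$-graded and finitely generated over a field $R_0$.

We say that a reduced $F$-finite ring $R$ has \emph{FFRT} if there is a finitely generated module $M$ such that each $R^{1/q}$ is a direct summand of a direct sum of copies of~$M$. The usual definitions imply this one. For a graded ring over a perfect field, it says that the modules $R^{1/q}$ have only finitely many graded indecomposable summands up to shift. This is because a graded indecomposable module stays indecomposable upon completion, and is determined up to shift by its completion~\cite{AR}.

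Given a finitely generated $\FF$-algebra $R$, choose a model $R_A$ over a finitely generated subring $A$ of $\FF$. The \emph{reductions} $R_\mu$ are the geometric fibers over the closed points $\mu$ of $\Spec A$. \emph{Almost all} refers to the closed points of a dense open set, and $R$ has \emph{dense FFRT type} if $R_\mu$ has FFRT for a Zariski dense set of $\mu$. By Chevalley's theorem, these notions are unchanged when $A$ is enlarged, and we enlarge it freely to spread out any finite amount of data. For the questions of~\cite{SW}, nothing is lost in taking $\FF$ algebraically closed: FFRT ascends to the algebraic closure of a finite field and passes to direct factors, while the Cohen-Macaulay property and strong $F$-regularity descend.

We use the terminology of~\cite{KM, Kollar} for singularities of pairs. A normal domain $R$ is of \emph{klt type} if $(\Spec R,\Theta)$ is klt for some effective $\QQ$-divisor $\Theta$. Such a ring has rational singularities, so it is Cohen-Macaulay \cite[Theorem~5.22]{KM}, and almost all of its reductions are strongly $F$-regular~\cite{Takagi}.

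An open set is \emph{big} if its complement has codimension at least two. A \emph{test variety} is a smooth big open subset $Z$ of a polarized normal projective variety of positive dimension over an algebraically closed field. Sheaves on $Z$ have a degree, computed on general complete intersection curves. Call a vector bundle $V$ on $Z$ \emph{semipositive} if
\[
\Hom(V^{\otimes m},L)=0\quad\text{for all $m\ge0$ and all line bundles $L$ with $\deg L<0$.}
\]
Filtering $V^{\otimes m}$ shows that an extension of line bundles of nonnegative degree is semipositive. So is a bundle with a filtration in which one quotient is semipositive and the others are trivial.

An \emph{orbifold} is a smooth, separated, irreducible, tame Deligne-Mumford stack of finite type with trivial generic stabilizer. Let $\calW$ be an orbifold whose coarse space is a big open subset of a normal projective variety $W$ with polarization $H$. At the generic point of a prime divisor $z=0$ of $W$, the orbifold is obtained by extracting a root $z^{1/m}$. Given a smooth divisor $\Gamma$ on $\calW$, let $\Delta$ be the divisor on $W$ with coefficient $1$ along the image of $\Gamma$, and $1-1/m$ elsewhere. We say that $(\calW,\Gamma)$ \emph{lies over} $(W,\Delta)$. If $c$ is the coefficient of $z=0$, then $\Omega_\calW(\log\Gamma)$ is generated there by $z^{-c}dz$ and the differentials of the other coordinates. It is thus the orbifold cotangent sheaf of $(W,\Delta)$, and its determinant is the pullback of $K_W+\Delta$.

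Adjoining the finitely many roots $z^{1/m}$ with $m>1$ to the function field gives a Galois cover of $W$. A smooth big open subset $Z$ of this cover admits a lift $g\colon Z\to\calW$. We polarize it by $H$ and call $g$ an \emph{adapted cover}. By uniqueness of the Harder-Narasimhan filtration, a bundle $V$ on $\calW$ is slope semistable if and only if $g^*V$ is.

\begin{theorem}[Guenancia-Taji, Campana-P\u aun]
\label{theorem:semistable}
In characteristic zero, suppose $(\calW,\Gamma)$ lies over a projective log canonical pair $(W,\Delta)$. If $K_W+\Delta$ is ample, then $\Omega_\calW(\log\Gamma)$ is semistable with respect to $K_W+\Delta$. If $K_W+\Delta\equiv0$, then it is semistable with respect to any ample divisor $H$.
\end{theorem}

The first assertion is \cite[Theorem~C]{GT}. For the second, take a log resolution, with boundary the strict transform of $\Delta$ plus the reduced exceptional divisor. Its log canonical divisor is pseudoeffective. By \cite[Theorem~1.3]{CP}, every quotient of its orbifold cotangent sheaf has nonnegative degree on every movable class. We apply this to the pullback of $H^{\dim W-1}$, for which the exceptional divisors and the sheaf itself have degree zero.

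A semistable bundle need not have strongly semistable reductions. For cotangent bundles there is the following substitute. The argument in degree zero is that of Mehta and Ramanathan~\cite{MR:homogeneous}.

\begin{proposition}
\label{proposition:spread}
Let $g\colon Z\to\calW$ be an adapted cover over an algebraically closed field $\KK$ of characteristic zero. Suppose $\Omega_\calW(\log\Gamma)$ is semistable of nonnegative degree. Then $V=g^*\Omega_\calW(\log\Gamma)$ is semipositive. For a model over a finitely generated subring $A'$ of $\KK$, the same holds on the geometric fiber over every point, closed or not, of a dense open subset of $\Spec A'$.
\end{proposition}

\begin{proof}
By the restriction theorem~\cite{Flenner}, $V$ is semistable on a general complete intersection curve $C\subseteq Z$ of large degree. If $\deg V>0$, then $V|_C$ is ample~\cite{Hartshorne}. Semistability and ampleness are open in families of bundles on curves. After shrinking $\Spec A'$, the relevant property therefore holds on the specialization of $C$ in each geometric fiber, and hence on a general complete intersection curve of that fiber. We now work in one such fiber.

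If $\deg V>0$, the positive tensor powers of $V$ are ample on a general complete intersection curve, in any characteristic~\cite{Barton}. Hence $V$ is semipositive.

Suppose $\deg V=0$. Then $V$ is semistable, and it suffices to show that its tensor powers are semistable. In characteristic zero this is standard. In characteristic~$p$, tensor products of strongly semistable sheaves on $Z$ are strongly semistable, by Ramanan and Ramanathan~\cite{RR}; see also \cite[\S6]{Langer} and \cite[Corollary~2.2]{Langer:D}. The same follows on $\calW$, since $g$ commutes with Frobenius. It is thus enough to show that every semistable sheaf on $\calW$ is strongly semistable. Here we disregard subsets of codimension two.

If this is false, take a counterexample $U$ of least rank. Replacing it by a Frobenius pullback, assume that $U$ is semistable and $F^*U$ is not. The maximal destabilizing subsheaf $G$ of $F^*U$ is not preserved by the canonical connection, since otherwise Cartier descent would yield a destabilizing subsheaf of $U$. We obtain a nonzero linear map $G\to(F^*U/G)\otimes\Omega_\calW$, and so a nonzero map
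\[
G\otimes (G')^\vee\longrightarrow\Omega_\calW\subseteq\Omega_\calW(\log\Gamma)
\]
for some other Harder-Narasimhan factor $G'$. By minimality of the rank, $G$ and $G'$ are strongly semistable. The source is then semistable of positive slope, while $\Omega_\calW(\log\Gamma)$ is semistable of slope zero. This is a contradiction.
\end{proof}

\section{Differential operators}

Let $R$ be a finitely generated domain over an algebraically closed field $k$, with fraction field $K$. Write $D_R$ for its ring of $k$-linear differential operators. These extend uniquely to localizations of $R$. In positive characteristic, $D_R$ is the union of the rings $\End_{R^q}(R)\cong\End_R(R^{1/q})$. We say that an operator $\delta$ \emph{respects} a valuation $v$ of $K$ if
\[
v(\delta f)\ \ge\ v(f)\quad\text{ for all }f\in K.
\]

A graded domain of positive dimension with FFRT has operators of negative degree, by \cite[Corollary~2.10]{TT} and \cite[\S3]{Mallory:ffrt}. We first extend this to arbitrary divisorial valuations. A \emph{system of matrix units of size $a$} is a family of nonzero operators $\varepsilon_{ij}$, for $1\le i,j\le a$, such that $\varepsilon_{ij}\varepsilon_{jl}=\varepsilon_{il}$, and $\varepsilon_{ij}\varepsilon_{j'l}=0$ for $j\ne j'$.

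\begin{lemma}
\label{lemma:units}
Let $L$ be a field of characteristic $p$, with a discrete valuation $v$ having residue field $\kappa$. A system of $L^q$-linear matrix units on $L$ that respect $v$ has size at most $[\kappa:\kappa^q]$.
\end{lemma}

\begin{proof}
Choose $f\ne0$ in the image of $\varepsilon_{11}$, and set $f_i=\varepsilon_{i1}f$, so that $v(f_i)\ge v(f)$. If the size exceeds $[\kappa:\kappa^q]$, the residues of the elements $f_i/f$ are linearly dependent over $\kappa^q$. Hence there are elements $c_i$ of the valuation ring, with some $c_j$ a unit, such that $v(\sum c_i^qf_i)>v(f)$. But $\varepsilon_{1j}$ sends this sum to $c_j^qf$, which has value $v(f)$.
\end{proof}

\begin{proposition}
\label{proposition:ffrt}
Suppose $R$ is normal of characteristic $p$ and has FFRT. Then no divisorial valuation of $K$ that is nonnegative on $R$ is respected by all of $D_R$.
\end{proposition}

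\begin{proof}
Suppose $v$ is such a valuation, and set $n=\dim R$. The residue field of $v$ satisfies $[\kappa:\kappa^q]=q^{n-1}$. Let $\widehat R$ be the completed local ring of $R$ at the center of~$v$; it is a normal domain. It maps to the valuation ring of the $v$-adic completion $\widehat K$.

By the Krull-Schmidt theorem, the modules $\widehat R\otimes_R R^{1/q}$ are direct sums of copies of finitely many nonzero torsion-free modules. As the total rank is $q^n$, one of these occurs at least $cq^n$ times, where $c>0$ is independent of $q$. This gives matrix units of size at least $cq^n$ in $\widehat R\otimes_R\End_R(R^{1/q})$. They act on
\[
\widehat K\otimes_RR^{1/q}\ =\ \widehat K^{1/q},
\]
and they remain nonzero there since the summands have full support.

Elements of $\End_R(R^{1/q})$ respect the valuation on $\widehat K^{1/q}$ by continuity, and so do their $\widehat R$-linear combinations. Lemma~\ref{lemma:units} gives $cq^n\le q^{n-1}$, which is false for large~$q$.
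\end{proof}

The next result produces such valuations. It holds in any characteristic, and the test varieties may be defined over extension fields of $k$.

\begin{proposition}
\label{proposition:log}
Let $\calY$ be an orbifold over $k$ with function field $K$, and let $E=\sum E_i$ be a normal crossing divisor on $\calY$. For each $i$, let $g_i\colon Z_i\to\calY$ be a morphism from a test variety that sends the generic point to the generic point of $E_i$. Assume that:
\begin{enumerate}[\ \rm(i)]
\item each $g_i^*\Omega_\calY(\log E)$ is semipositive;
\item there is a divisor $B=\sum b_jE_j$, with all $b_j>0$, such that $\deg g_i^*B<0$ for each~$i$.
\end{enumerate}
Then every differential operator on $K$ that is regular in codimension one on $\calY\smallsetminus E$ respects each valuation $\ord_{E_i}$.
\end{proposition}

\begin{proof}
Let $\calD^m$ be the sheaf of operators of order at most $m$ that, \'etale locally, preserve all powers of the ideal of each branch of $E$. Take coordinates in which $E$ is given by $x_1\cdots x_r=0$, and let $\partial^{[\beta]}$ be the divided power operators. Evaluating on monomials, and using induction on $\beta$, shows that $\calD^m$ is the free left module on
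\[
x_1^{\beta_1}\cdots x_r^{\beta_r}\,\partial^{[\beta]},\qquad|\beta|\le m.
\]
Hence $\calD^l/\calD^{l-1}$ is the dual of $\Sym^l\Omega_\calY(\log E)$. By the Leibniz rule, a section of $\calD^m$ at the generic point of $E_i$ respects $\ord_{E_i}$.

Let $\delta\ne0$ be an operator as in the statement, viewed as a rational section of some~$\calD^m$. Let $n_j$ be its order of pole along $E_j$, and choose $i$ for which $t=n_i/b_i$ is largest. It suffices to show that $t\le0$.

Suppose $t>0$, and set $G=\sum n_jE_j$. The divisor $tB-G$ is effective and does not contain $E_i$, so
\[
\deg g_i^*G\ \le\ t\deg g_i^*B\ <\ 0.
\]
Now $\delta$ is a global section of $\calO(G)\otimes\calD^m$ that does not vanish at the generic point of~$E_i$. Its pullback to $Z_i$ is therefore nonzero, and the order filtration yields a nonzero map
\[
\Sym^l g_i^*\Omega_\calY(\log E)\longrightarrow g_i^*\calO(G)
\]
for some $l\le m$. A symmetric power is a quotient of a tensor power, so this contradicts~(i).
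\end{proof}

\section{$F$-regularity and $D$-simplicity}

A ring $R$ is \emph{$D$-simple} if it is a simple $D_R$-module. Smith~\cite[Theorem~2.2]{Smith} proved that an $F$-pure $F$-finite domain is $D$-simple if and only if it is strongly $F$-regular. Theorem~\ref{theorem:main} removes the hypothesis of $F$-purity for reductions from characteristic zero. It rests on the following:

\begin{proposition}
\label{proposition:modification}
Let $R$ be a normal domain, finitely generated over $\FF$. Let $\pi\colon Y\to\Spec R$ be a projective birational morphism from a normal variety, with reduced exceptional divisor $E\ne0$. Suppose that $(Y,E)$ is log canonical, and that on each component of $E$, the divisor $K_Y+E$ is either $\pi$-ample or $\pi$-numerically trivial.

Then $D_R$ respects $\ord_{E_1}$ for some component $E_1$ of $E$, and the same holds for almost all reductions.
\end{proposition}

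\begin{proof}
Choose $T$ maximal among the images of the components of $E$. Since operators extend to localizations, we may shrink $\Spec R$ and assume that each component $E_i$ maps onto $T$.

We first construct the orbifold. At a point of $E$ that has codimension two in $Y$, we have a log canonical surface germ with nonzero boundary. The numerical pullback of the boundary has positive coefficient on every exceptional curve. Hence $Y$ is numerically klt at this point, and so klt; see \cite[\S4.1]{KM} or \cite[\S3.3]{Kollar}. A klt variety has quotient singularities in codimension two \cite[Proposition~9.3]{GKKP}. Thus there is an open set $Y^\circ$ with quotient singularities that contains all points of $E$ of codimension at most two in $Y$.

Let $\calY\to Y^\circ$ be the associated orbifold, which is an isomorphism over the smooth locus \cite[Proposition~2.8]{Vistoli}. We write $E$ also for its preimage in $\calY$. The pair $(\calY,E)$ is log canonical. After removing a set of codimension three, $E$ is therefore a normal crossing divisor on $\calY$ without triple points.

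Let $\calE_i$ be the normalization of the component $E_i$ on $\calY$, and let $\Gamma_i$ be the preimage of the double locus. There is a residue sequence
\[
0\longrightarrow\Omega_{\calE_i}(\log\Gamma_i)\longrightarrow\Omega_\calY(\log E)|_{\calE_i}\longrightarrow\calO_{\calE_i}\longrightarrow0.
\]
Let $\KK$ be an algebraic closure of $\FF(T)$, and let $\calW_i$ be a connected component of the fiber of $\calE_i\to T$ over $\KK$. By generic smoothness we have an exact sequence
\[
0\longrightarrow\calO_{\calW_i}^{\oplus\dim T}\longrightarrow\Omega_{\calE_i}(\log\Gamma_i)|_{\calW_i}\longrightarrow\Omega_{\calW_i/\KK}(\log\Gamma_i)\longrightarrow0.
\]

The coarse space of $\calW_i$ is a big open subset of a component $W_i$ of the geometric generic fiber of the normalization of $E_i\subseteq Y$. This is a normal projective variety, of positive dimension since $E_i$ is exceptional. The pair $(\calW_i,\Gamma_i)$ lies over $(W_i,\Delta_i)$, where $\Delta_i$ is the different, because both boundaries are determined by the residue map. By adjunction \cite[\S4.1]{Kollar}, $(W_i,\Delta_i)$ is log canonical, and $K_{W_i}+\Delta_i$ is the pullback of $K_Y+E$. It is thus ample or numerically trivial.

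Polarize $W_i$ as in Theorem~\ref{theorem:semistable}, take an adapted cover $Z_i\to\calW_i$, and let $g_i\colon Z_i\to\calY$ be the composite. Proposition~\ref{proposition:spread} and the two exact sequences show that $g_i^*\Omega_\calY(\log E)$ is semipositive.

Next, let $H'$ be a general very ample divisor on $Y$. Choose a nonzero $f\in R$ that vanishes on $T$ and on $\pi(H')$. Write
\[
\operatorname{div}_Y(f)\ =\ B+S,
\]
where $B$ is exceptional and $S$ has no exceptional component. Every $E_j$ has positive coefficient in $B$, and $S\ge H'$. Hence
\[
\deg g_i^*B\ =\ -\deg g_i^*S\ \le\ -\deg g_i^*H'\ <\ 0.
\]
The prime divisors of $\calY\smallsetminus E$ are prime divisors of $\Spec R$, so Proposition~\ref{proposition:log} applies to every element of $D_R$.

Finally, spread out $Y$, $\calY$, $E$, $T$, and $f$ over $A$. Spread out the maps $Z_i\to\calW_i\to\calY$ and the exact sequences over a finitely generated subring $A'$ of $\KK$ that contains the coordinate ring of $T_A$. Shrink $\Spec A'$ so that Proposition~\ref{proposition:spread} applies at all of its points, and so that the degrees above are constant. The image of $\Spec A'\to T_A$ contains a dense open set. For almost all $\mu$, the generic point of $T_\mu$ thus lifts to a geometric point of $\Spec A'$. The fibers of the maps $g_i$ over this point satisfy the hypotheses of Proposition~\ref{proposition:log} for $(\calY_\mu,E_\mu)$.
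\end{proof}

\begin{theorem}
\label{theorem:main}
Let $R$ be a normal domain, finitely generated over $\FF$. Suppose that $\dim R\le2$, or that $\bigoplus_{n\ge0}\omega_R^{(-n)}$ is a finitely generated $R$-algebra. Then the following are equivalent:
\begin{enumerate}[\ \rm(i)]
\item $R$ is of klt type;
\item almost all reductions of $R$ are strongly $F$-regular;
\item a dense set of reductions of $R$ are $D$-simple.
\end{enumerate}
If $R$ has dense FFRT type, or if $R$ is $D$-simple, then these conditions hold. In particular, $R$ then has rational singularities and is Cohen-Macaulay.
\end{theorem}

\begin{proof}
The implications (i)$\implies$(ii)$\implies$(iii) are due to Takagi and Smith, as recalled above. Suppose $R$ is not of klt type. We claim that $R$, and almost every reduction of $R$, has a nonnegative divisorial valuation respected by all differential operators. The center of such a valuation is a nonzero proper $D$-stable ideal, and in positive characteristic Proposition~\ref{proposition:ffrt} rules out FFRT. The claim thus implies the remaining assertions.

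Suppose first that $X=\Spec R$ is $\QQ$-Gorenstein. If $X$ is not log canonical, take its log canonical modification $\pi\colon Y\to X$, which exists by~\cite{OX}. Here $(Y,E)$ is log canonical and $K_Y+E$ is $\pi$-ample, where $E$ is the reduced exceptional divisor. If $X$ is log canonical, take a dlt modification \cite[Theorem~1.34]{Kollar}, so that $(Y,E)$ is dlt and $K_Y+E=\pi^*K_X$. If $E$ were zero, we would have $K_Y=\pi^*K_X$, making $X$ log canonical in the first case and klt in the second. So $E\ne0$, and Proposition~\ref{proposition:modification} proves the claim.

If the anticanonical algebra is finitely generated, let $X'$ be its $\Proj$. Then $X'$ is normal, $X'\to X$ is small, and $-K_{X'}$ is $\QQ$-Cartier and ample. Were $X'$ klt, a general effective $\Theta\sim_\QQ-K_{X'}$ would give a klt pair $(X',\Theta)$, whose pushforward to $X$ would be klt. Hence $X'$ has an affine open subset $\Spec R'$ that is not klt, and the claim holds for $R'$. Each localization of $R'$ at a prime of height one is a localization of $R$, so $D_R\subseteq D_{R'}$. This remains true for almost all reductions, and the claim follows for $R$.

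If $\dim R=2$, start with a log resolution $(Y,E)$, and successively contract exceptional curves on which $K_Y+E$ is negative. This ends with a dlt pair for which $K_Y+E$ is relatively nef. Since $X$ is not klt, $E\ne0$. The components of $E$ are curves, so Proposition~\ref{proposition:modification} applies. In smaller dimension, $R$ is regular.
\end{proof}

\begin{example}
Let $f$ be a form of degree at least $n$ in $n$ variables, with integer coefficients, that defines a normal ring in characteristic zero. This ring has nonnegative $a$-invariant, so it is not klt. Its reductions therefore fail to have FFRT for all large $p$. For $f=x^4+y^4+z^4+w^4$, this includes all large primes $p\equiv3\bmod4$, a case left open in~\cite[\S1]{Mallory:ffrt}.
\end{example}

\section{Graded rings of dimension three}

For graded rings of dimension three, no finite generation hypothesis is needed. We use the Zariski decomposition of the anticanonical divisor, as Gongyo and Takagi~\cite{Gongyo-Takagi} do for surfaces of globally $F$-regular type.

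\begin{theorem}
\label{theorem:three}
Let $R$ be a normal graded domain of dimension three, with $R_0=\FF$. If $R$ has dense FFRT type, then it is of klt type. In particular, $R$ is Cohen-Macaulay, and almost all of its reductions are strongly $F$-regular.
\end{theorem}

We keep these hypotheses throughout the section. Regrade so that the degrees of $R$ have greatest common divisor $1$. By Demazure~\cite{Demazure},
\[
R\ \cong\ \bigoplus_{n\ge0}H^0(X,\calO_X(nD))
\]
for an ample $\QQ$-divisor $D$ on $X=\Proj R$. Let $\Delta$ have coefficient $1-1/m$ along each prime divisor where the coefficient of $D$ has denominator $m$. If $U$ is the smooth locus of the punctured spectrum of $R$, then $\calX=[U/\GG_m]$ is an orbifold, and $(\calX,0)$ lies over $(X,\Delta)$. We may remove finitely many points from $\calX$ when convenient.

Call $\mu$ \emph{good} if $R_\mu$ has FFRT and $\mu$ lies in a sufficiently small dense open subset of $\Spec A$. Good points exist, however often this open set is shrunk. For good $\mu$:
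\begin{equation}
\tag{$*$}
\text{the bundles $F^e_*\calO_{\calX_\mu}$ are direct sums of copies of finitely many bundles.}
\end{equation}
Indeed, $F^e_*\calO_{\calX_\mu}$ corresponds to the summand of $R_\mu^{1/q}$ that lives in integer degrees. This module is generated in degrees between $0$ and the sum of the degrees of the algebra generators of $R_\mu$. Each indecomposable summand can therefore occur with only finitely many shifts.

\begin{lemma}
\label{lemma:cone}
Let $\mu$ be good. Let $g\colon Z\to\calX_\mu$ be a dominant morphism from a test variety, possibly over an extension field, with $\deg g^*\calO(1)>0$. Then $g^*\Omega_{\calX_\mu}$ is not semipositive.
\end{lemma}

\begin{proof}
Let $\calY$ be the total space of $\calO(-1)$ over $\calX_\mu$, with zero section $E$. Then $\calY\smallsetminus E$ is an open subset of $\Spec R_\mu$, and $\calO(E)|_E=\calO(-1)$. Moreover, $\Omega_\calY(\log E)|_E$ is an extension of $\calO$ by $\Omega_{\calX_\mu}$. If $g^*\Omega_{\calX_\mu}$ were semipositive, Proposition~\ref{proposition:log} with $B=E$ would contradict Proposition~\ref{proposition:ffrt}.
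\end{proof}

Since $D$ is ample, the condition on $g^*\calO(1)$ holds whenever a general complete intersection curve of $Z$ is not contracted in $X_\mu$. This is so in each application below.

\begin{lemma}
\label{lemma:contract}
Let $N$ be a reduced curve on $X$, possibly empty. On a log resolution $Y_0$ of $(X,\Delta+N)$, let $E_0$ be the sum of the exceptional curves and the strict transform of $N$. Suppose $E_0$ has negative definite intersection matrix. Then there is a birational morphism from $X$ to a normal projective surface $X'$ that contracts exactly $N$. If $\Delta'$ is the pushforward of $\Delta$, then $(X',\Delta')$ is klt.

In particular, $(X,\Delta)$ is klt, and $X$ is $\QQ$-factorial.
\end{lemma}

\begin{proof}
Give $Y_0$ the boundary $\Delta_0+E_0$, where $\Delta_0$ is the strict transform of the part of $\Delta$ not supported on $N$. Successively contract components of $E_0$ on which the log canonical divisor is negative. These curves have negative self-intersection, so each contraction is a step of the minimal model program. We arrive at a projective $\QQ$-factorial dlt pair $(Y,\Delta_Y+E)$ with
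\[
(K_Y+\Delta_Y+E)\cdot E_i\ \ge\ 0
\]
for every component $E_i$ of $E$. If $E=0$, this pair is klt, the map $Y_0\to Y$ factors through $X$, and we take $X'=Y$.

Suppose $E\ne0$. The pair $(Y,\Delta_Y)$ is a klt surface with coefficients of the form $1-1/m$. Its local index one covers have canonical singularities, so it is locally the quotient of a smooth surface by a finite group, with branch divisor $\Delta_Y$. Let $\calY\to Y$ be the resulting proper orbifold. Since $(\calY,E)$ is log canonical, $E$ has normal crossings on $\calY$.

Cover each component of $E$ on $\calY$ by a smooth projective curve $Z_i$. By the residue sequence, the pullback of $\Omega_\calY(\log E)$ to $Z_i$ is an extension of $\calO$ by a line bundle of nonnegative degree. Negative definiteness gives a divisor $B=\sum b_jE_j$, with all $b_j>0$, such that $B\cdot E_i<0$ for each $i$. Moreover, $\calY\smallsetminus E$ agrees in codimension one with an open substack of $\calX$.

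These facts persist for good $\mu$. By Proposition~\ref{proposition:log}, every endomorphism of $F^e_*\calO_{\calX_\mu}$ respects $\ord_{E_1}$. But $(*)$ provides systems of matrix units of size at least $cq^2$ for a fixed $c>0$, while Lemma~\ref{lemma:units} bounds their size by $q$.
\end{proof}

The next proof uses the canonical filtration of $F^{e*}F^e_*\calO$; compare~\cite{Sun}.

\begin{lemma}
\label{lemma:psef}
The divisor $-(K_X+\Delta)$ is pseudoeffective.
\end{lemma}

\begin{proof}
Otherwise $(K_X+\Delta)\cdot H>0$ for some ample $H$. By Proposition~\ref{proposition:spread} and Lemma~\ref{lemma:cone}, $\Omega_\calX$ is not $H$-semistable. After removing finitely many points, we have an exact sequence
\[
0\longrightarrow L\longrightarrow\Omega_\calX\longrightarrow Q\longrightarrow0,
\]
where $L$ and $Q$ are line bundles and $\deg L>0$. If $\deg Q\ge0$, then $\Omega_\calX$ and its reductions are semipositive on an adapted cover, contradicting Lemma~\ref{lemma:cone}. So $\deg Q<0$.

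Consider the foliation on $X$ annihilated by $L$. The pullback of its tangent sheaf to $\calX$ contains $Q^\vee$, so this tangent sheaf has positive degree. By the Bogomolov-McQuillan criterion, in the form \cite[Theorem~1.1]{CP} applied on a resolution, the foliation is algebraic. Hence $L$ is generically spanned by $dt$ for some rational function~$t$.

Remove finitely many more points. Then $\calX$ is covered by finitely many \'etale charts with coordinates $x,y$, on each of which $t=c+y^m$ for a constant $c$ and a nonzero integer $m$. To see this, use $t$ as a coordinate where it is regular and $dt\neq0$. Along each of the finitely many remaining curves $t$ is constant or has a pole, and we extract a root of a unit. On each chart, $L$ is generated by $dy$.

Let $C$ be a general complete intersection curve in an adapted cover, with its map $g\colon C\to\calX$. Pass to a good reduction in which $p$ divides none of the integers~$m$, and omit $\mu$ from the notation. Set
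\[
\calP_e\ =\ F^{e*}F^e_*\calO_\calX\ =\ \calO\otimes_{\calO^q}\calO.
\]
On a chart, $\calP_e=\calO[\xi,\eta]/(\xi^q,\eta^q)$, where $\xi=1\otimes x-x\otimes1$ and $\eta=1\otimes y-y\otimes1$. Filter by powers of the ideal of the diagonal, and refine this filtration using $L\subseteq\Omega_\calX$. The quotients are the line bundles $L^i\otimes Q^j$ for $0\le i,j<q$. Among these, $L^{q-1}$ has the largest degree.

We claim that $L^{q-1}$ is also a subbundle of $\calP_e$. Set $\tau=1\otimes t-t\otimes1$, and define a rational map $L^{q-1}\dashrightarrow\calP_e$ by $(dt)^{q-1}\mapsto\tau^{q-1}$. At the generic point of a chart, $\tau\equiv my^{m-1}\eta$ modulo $\eta^2$. Since $\eta^q=0$, we get
\[
\tau^{q-1}\ =\ (my^{m-1})^{q-1}\eta^{q-1}.
\]
The map thus sends $(dy)^{q-1}$ to $\eta^{q-1}$, which proves the claim.

For a bundle $V$ on $C$, let $\lambda(V)$ be the limit, as $s\to\infty$, of $p^{-s}$ times the maximal slope of $F^{s*}V$. Then $\lambda(F^*V)=p\lambda(V)$ and $\lambda(V\oplus V')=\max\{\lambda(V),\lambda(V')\}$. The filtration and the claim give $\lambda(g^*\calP_e)=(q-1)\deg g^*L$, so
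\[
\lambda(g^*F^e_*\calO_\calX)\ =\ (1-1/q)\deg g^*L.
\]
This takes infinitely many values as $q$ varies, contradicting $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:three}]
By Lemma~\ref{lemma:psef} there is a Zariski decomposition~\cite{Sakai}
\[
-(K_X+\Delta)\ =\ P+N,
\]
where $P$ is a nef $\QQ$-divisor, $N$ is effective with negative definite support, and $P$ has degree zero on each component of $N$. Let $f\colon X\to X'$ contract the support of $N$, as in Lemma~\ref{lemma:contract}. Then $P=f^*P'$, where $P'=-(K_{X'}+\Delta')$ is nef. Since $(X',\Delta')$ is klt, so is its crepant pullback $(X,\Delta+N)$. We show that $P^2>0$.

If $P'\equiv0$, apply Theorem~\ref{theorem:semistable} and Proposition~\ref{proposition:spread} to the part of $\calX$ outside $N$, which lies over $(X',\Delta')$. This contradicts Lemma~\ref{lemma:cone}.

Suppose, then, that $P'\not\equiv0$ and $P^2=0$. Let $S\to X'$ be the minimal resolution. For $H'$ ample on $X'$, we have $K_S\cdot H'\le-P'\cdot H'<0$, so $S$ is birationally ruled.

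We claim that $S$ is rational. If not, it has a fibration over a smooth curve $C$ of positive genus. The exceptional curves of $S\to X'$ are rational, so the fibration factors through $X'$. For good $\mu$, we obtain $h\colon\calX_\mu\to C_\mu$ with $h_*\calO=\calO_{C_\mu}$. The functor $h_*$ takes vector bundles to vector bundles, since the coarse space of $\calX_\mu$ is big in $X_\mu$. By $(*)$, the bundles $F^e_*\calO_{C_\mu}=h_*F^e_*\calO_{\calX_\mu}$ are direct sums of copies of finitely many bundles. Hence $\dim\End(F^e_*\calO_{C_\mu})\ge cq^2$ for a fixed $c>0$. On the other hand,
\[
\End(F^e_*\calO_{C_\mu})\ \cong\ \Hom(F^{e*}F^e_*\calO_{C_\mu},\calO_{C_\mu})
\]
has dimension at most $q$. Indeed, $F^{e*}F^e_*\calO_{C_\mu}$ is filtered by the line bundles $\omega_{C_\mu}^i$ for $0\le i<q$, and these have nonnegative degree. This proves the claim.

Let $P_S$ be a Cartier divisor on $S$ that is a positive multiple of the pullback of~$P'$. Since $K_{X'}\cdot P'=-\Delta'\cdot P'$, we have $K_S\cdot P_S\le0$. For $n\ge0$, Riemann-Roch and Serre duality give
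\[
\chi(nP_S)\ge1\qquad\text{and}\qquad h^2(nP_S)=0.
\]
We may therefore take $P_S$ to be effective. It is nonzero and has degree zero on each of its components. These properties hold in a good reduction with $p\ge5$, so $P_S$ is still nef there. We now work in this reduction, over $\overline{\FF}_p$.

Some multiple of $P_S$ moves, by a known argument; compare~\cite[\S2]{Totaro}. If $h^0(nP_S)=1$ for all $n\ge0$, then $h^1(nP_S)=0$ for all $n\ge0$. The restriction sequence then gives $H^0(\calO_{P_S}(nP_S))=0$ for all $n\ge1$. This is impossible, since a numerically trivial line bundle on a projective scheme over $\overline{\FF}_p$ is torsion.

Let $M\ne0$ be the moving part of a multiple of $P_S$. Then $M\cdot P_S=0$. By the Hodge index theorem, $M^2=0$ and $M$ is numerically proportional to $P_S$. Thus $|M|$ has no base points, and its Stein factorization is a fibration of $S$ over a curve. A general fiber $G$ is integral, and $K_S\cdot G\le0$. It has arithmetic genus at most one, so it is smooth because $p\ge5$; see \cite[Chapter~7]{Badescu}.

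The curve $G$ misses the exceptional curves of $S\to X'$ and any given finite set, so we may view it as a curve in the coarse space of $\calX_\mu$. We have $\Delta\cdot G=-K_S\cdot G\le2$, and the nonzero coefficients of $\Delta$ are at least $1/2$. Each horizontal component of $\Delta$ therefore has degree at most $4$ over the base, and is separable over it. Hence $G$ is transverse to the support of $\Delta$.

It follows that the geometric generic fiber $\calG$ in $\calX_\mu$ is a smooth proper orbifold curve with trivial normal bundle. Its canonical bundle has degree $(K_X+\Delta)\cdot G=0$. On a smooth projective curve covering $\calG$, the bundle $\Omega_{\calX_\mu}$ is thus an extension of line bundles of degree zero. This contradicts Lemma~\ref{lemma:cone}, and we conclude that $P^2>0$.

We return to characteristic zero. The pair $(X,\Delta+N)$ is klt, and $-(K_X+\Delta+N)$ is nef and big. By Kodaira's lemma and Bertini's theorem, there are an effective $\QQ$-divisor $\Theta$ and a rational number $0<\epsilon<1$ such that $(X,\Delta+\Theta)$ is klt and
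\[
K_X+\Delta+\Theta\ \sim_\QQ\ -\epsilon D.
\]
Let $\rho\colon Y\to X$ be the relative spectrum of $\bigoplus_{n\ge0}\calO_X(nD)$. The birational morphism $Y\to\Spec R$ contracts the zero section $E\cong X$, and one has
\[
E\sim_\QQ-\rho^*D\qquad\text{and}\qquad K_Y+E\sim_\QQ\rho^*(K_X+\Delta),
\]
see~\cite{Demazure, Watanabe}. The different of $\rho^*\Theta$ on $E$ is $\Delta+\Theta$. By inversion of adjunction, $(Y,E+\rho^*\Theta)$ is plt near $E$, and hence everywhere because of the $\GG_m$-action. Therefore $(Y,(1-\epsilon)E+\rho^*\Theta)$ is klt, and its log canonical divisor is $\QQ$-linearly trivial. Its pushforward to $\Spec R$ is a klt pair.
\end{proof}

\section{Segre products}

The Segre product $R\segre S=\bigoplus R_n\otimes S_n$ of reduced graded rings with FFRT over a perfect field has FFRT \cite[Proposition~5.2]{SW}. Singh and Watanabe combine this with an observation of Shibuta~\cite{Shibuta} on Frobenius sandwiches. We use the same ingredients, but take two sandwiches with equal $a$-invariants.

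\begin{example}
\label{example:segre}
Let $k$ be a perfect field of any characteristic $p>0$. Choose a power $q\ge3$ of $p$ and an integer $r\ge3$ prime to $p$, and set $d=r+(r-2)q$. Consider
\[
R=k[x,y,z]/(z^q-x^d-y^d)\qquad\text{and}\qquad S=k[u,v,w]/(w^{q^2}-u^r-v^r),
\]
where $x,y,z$ have degrees $q,q,d$, and $u,v,w$ have degrees $q^2,q^2,r$. We show that $R\segre S$ is a normal quasi-Gorenstein ring of dimension three that has FFRT and is not Cohen-Macaulay.

Since $p$ divides neither $d$ nor $r$, both hypersurfaces have isolated singularities. They are therefore normal, and so is the direct summand $R\segre S$ of $R\otimes_kS$.

For each power $q'\ge q$ of $p$, we have $R\subseteq k[x^{1/q},y^{1/q}]\subseteq R^{1/q'}$. The last ring is Cohen-Macaulay, so it is free over the middle one. Hence $R$ has FFRT. The same argument applies to $S$, and so $R\segre S$ has FFRT.

Both rings have $a$-invariant $a=(r-2)q^2-r$. The K\"unneth formula \cite[Theorem~4.1.5]{GW} gives
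\[
H^3_\frakm(R\segre S)\ =\ H^2_{\frakm_R}(R)\segre H^2_{\frakm_S}(S),
\]
and taking graded duals yields $\omega_{R\segre S}\cong(R\segre S)(a)$. The same formula shows that $H^2_{\frakm_R}(R)\segre S$ is a summand of $H^2_\frakm(R\segre S)$. In degree $n=r(q-1)$, this summand is $(R_{a-n})^\vee\otimes_kS_n$. It is nonzero, since
\[
x^{(r-2)q-r}\in R_{a-n}\qquad\text{and}\qquad w^{q-1}\in S_n.
\]
\end{example}

\begin{remark}
\label{remark:segre}
Segre products of this kind cannot be made to work for a dense set of primes. Let $R$ and $S$ be normal graded domains over $\FF$ of dimension at least two, each with degrees having greatest common divisor $1$. Let $\GG_m$ act on $R_i\otimes S_j$ with weight $i-j$. Then a big open subset of $\Spec(R\otimes S)$ is a $\GG_m$-torsor over a big open subset of $\Spec(R\segre S)$. The anticanonical algebra of $R\segre S$ is thus the ring of invariants of the tensor product of the anticanonical algebras of $R$ and $S$. If those are finitely generated, as when $R$ and $S$ are $\QQ$-Gorenstein, then Theorem~\ref{theorem:main} applies to $R\segre S$.
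\end{remark}

A ring of klt type has a finitely generated anticanonical algebra, by~\cite{BCHM}. For normal domains of dense FFRT type, Theorem~\ref{theorem:main} therefore shows that the two properties are equivalent. A positive answer to the following would settle the remaining cases of \cite[Questions~5.5 and~5.6]{SW}.

\begin{question}
Does every normal graded domain of dense FFRT type have a finitely generated anticanonical algebra?
\end{question}

\end{document}
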